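# Stable minimal submanifolds of products with a projective space: a proof from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ramirez-Luna proved that compact stable minimal submanifolds of a product of two complex projective spaces have even dimension, and that those of $\mathbb HP^m\times M$ and $\mathbb OP^2\times M$ are products. We give a short proof of all three theorems. One computation, the same over $\mathbb C$, $\mathbb H$ and $\mathbb O$, writes the averaged second variation as a sum of two visibly nonpositive terms. No earlier result on stable submanifolds is assumed.

## 1. The theorem and what is new

Throughout, $\Sigma$ is a closed connected manifold; if it is disconnected, treat each component separately. A minimal immersion is *stable* if the second derivative of volume is nonnegative for every smooth variation. Projective spaces carry their symmetric metrics, at any scale.

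**Theorem** (Chen and Ramirez-Luna [CR, Theorems 1.3–1.5]).

**(a)** *If $\Sigma\to\mathbb CP^m\times\mathbb CP^l$ is a stable minimal immersion, then $\dim\Sigma$ is even.*

**(b)** *Let $\mathbb KP^m$ be $\mathbb HP^m$ or $\mathbb OP^2$, let $M$ be any Riemannian manifold, and let $\Phi:\Sigma\to\mathbb KP^m\times M$ be a stable minimal immersion. Then, isometrically,*
$$\Sigma=\mathbb KP^k\times\Sigma_2,\qquad \Phi=\iota\times\psi_2,\qquad 0\le k\le m.$$
*Here $\iota$ is the inclusion of a projective subspace, $\Sigma_2$ is closed, and both $\iota$ and $\psi_2:\Sigma_2\to M$ are stable minimal immersions. Either factor may be a point.*

### Previous work

The method of averaging second variations is due to Simons [S] and Lawson–Simons [LS], who treated spheres and $\mathbb CP^m$. Ohnita [O] treated $\mathbb HP^m$ and $\mathbb OP^2$. Lau and Leung [LL] gave a uniform approach to a single projective space through Hermitian matrices. Torralbo–Urbano [TU] and Chen–Wang [CW] extended the averaging method to products. Ramirez-Luna [R] treated complex and quaternionic projective factors in dimension or codimension at most two.

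The only proof of the full theorem that I know is in [CR]. It uses three separate trace formulas, two of them quoted from [R]. Its octonionic case needs the explicit curvature tensor, a lemma on the angles between octonionic lines, and an inequality proved by matrix decompositions and Lagrange multipliers. Part (b) is then completed by quoting a splitting theorem of Xu–Ni [XN] and Ohnita's classification.

### What is new

The contribution is the proof. Let $\phi$ be the component of the immersion in $\mathbb KP^m$, and put $\delta=\dim_{\mathbb R}\mathbb K$. Consider the real symmetric operator $A=d\phi\,d\phi^{\mathsf T}$ on the tangent space $\mathbb K^m$, which satisfies $0\le A\le I$. Let $\pi$ be the orthogonal projection from real symmetric operators onto $\mathbb K$-Hermitian matrices. We show that the averaged second variation has density
$$-4\delta\,\|A-\pi A\|^2-4(\delta-2)\operatorname{Tr}(A-A^2).$$

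This identity replaces the three trace formulas and the inequalities of [CR]. It shows at once that stability forces $A$ to be Hermitian, and to be a projection when $\delta>2$. Part (a) is then a dimension count. Part (b) follows by differentiating $A$ once and using $\mathbf{ij}=-\mathbf{ji}$.

Besides basic Riemannian geometry, including de Rham's decomposition theorem, we use only the classical description of projective spaces recalled next.

## 2. Projective spaces

Let $\mathbb K\in\{\mathbb C,\mathbb H,\mathbb O\}$, with $m=2$ if $\mathbb K=\mathbb O$. Let $E$ be the space of Hermitian $(m+1)\times(m+1)$ matrices over $\mathbb K$, with inner product $\frac12\operatorname{Re}\operatorname{tr}(uv)$. The standard model of projective space is
$$P=\mathbb KP^m=\{p\in E: p^2=p,\ \operatorname{tr}p=1\}.$$
The affine chart at $o=\operatorname{diag}(1,0,\dots,0)$ sends a column $x\in\mathbb K^m$ to
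$$\frac1{1+|x|^2}\begin{pmatrix}1&x^*\\x&xx^*\end{pmatrix}
=o+\begin{pmatrix}0&x^*\\x&0\end{pmatrix}+\begin{pmatrix}-|x|^2&0\\0&xx^*\end{pmatrix}+O(|x|^3).$$
The linear term identifies $T_oP$ isometrically with $\mathbb K^m$. The quadratic term is normal to $P$. So, as in [LL], the second fundamental form of $P\subset E$ at $o$ is
$$B(x,x)=2\operatorname{diag}(-|x|^2,\ xx^*).\tag{1}$$

Let $G$ be the group of linear isometries of $E$ that preserve $P$. We use the following classical facts; see [T], [B, Chapter 3] and [H, Chapter 14].

- $P$ is a symmetric space. The group $G$ acts transitively on $P$ and contains the geodesic symmetries. The symmetry at $o$ is conjugation by $\operatorname{diag}(-1,1,\dots,1)$.
- For $\mathbb K=\mathbb H$, the stabilizer of $o$ contains $Sp(m)$, acting on $\mathbb H^m$ in the usual way. For $\mathbb K=\mathbb O$, it is transitive on the unit sphere of $T_oP$.
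- The projective subspace $\mathbb KP^k$ tangent to $\mathbb K^k\oplus0$ at $o$ is compact, simply connected and totally geodesic.

### Hermitian matrices as real operators

Give the real symmetric operators on $\mathbb K^m=\mathbb R^{\delta m}$ the inner product $\langle S,T\rangle=\operatorname{Tr}(ST)$, where $\operatorname{Tr}$ is the real trace. Write $x\otimes x$ for the operator $y\mapsto\langle x,y\rangle x$, so that $\langle S,x\otimes x\rangle=\langle Sx,x\rangle$.

The Hermitian $m\times m$ matrices over $\mathbb K$, acting by left multiplication, form a subspace $\mathcal S$ of the symmetric operators, and $I\in\mathcal S$. Let $\pi$ be the orthogonal projection onto $\mathcal S$. For $S,T\in\mathcal S$,
$$\langle S,T\rangle=\delta\operatorname{Re}\operatorname{tr}(ST),\qquad
\langle Sx,x\rangle=\operatorname{Re}\operatorname{tr}\big(S(xx^*)\big).\tag{2}$$
The first formula is the polarization of $\|S\|^2=\delta\sum|S_{rs}|^2$, which follows from $|ab|=|a||b|$. The second follows from $\operatorname{Re}((ab)c)=\operatorname{Re}(a(bc))$. Both rules hold in $\mathbb O$.

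By (2), $\langle S,xx^*\rangle=\delta\langle S,x\otimes x\rangle$ for every $S\in\mathcal S$. This gives the key observation:
$$xx^*=\delta\,\pi(x\otimes x).\tag{3}$$

**Lemma.** *Put $q(x,y)=2|B(x,y)|^2-\langle B(x,x),B(y,y)\rangle$. Then*
$$q(x,y)=4\,\big\langle\, 2\,x\otimes x-\delta\,\pi(x\otimes x),\ y\otimes y\,\big\rangle .$$

*Proof.* By (1), $|B(x,x)|^2=2|x|^4+2\sum_{r,s}|x_r|^2|x_s|^2=4|x|^4$. Replace $x$ by $x+ty$ and compare coefficients of $t^2$:
$$2|B(x,y)|^2+\langle B(x,x),B(y,y)\rangle=4|x|^2|y|^2+8\langle x,y\rangle^2 .$$
By (1) and (2),
$$\langle B(x,x),B(y,y)\rangle=2|x|^2|y|^2+2\langle(xx^*)y,y\rangle .$$
Subtracting twice the second equation from the first gives $q(x,y)=8\langle x,y\rangle^2-4\langle(xx^*)y,y\rangle$. Now apply (3). ∎

The space $\mathcal S$ has a geometric meaning. By (1) and (2), the normal vector $\operatorname{diag}(c,S)$ has shape operator $S-cI$. So $\mathcal S$ is exactly the space of shape operators of $P$ at $o$. This description defines $\mathcal S$ and $\pi$ at every point of $P$, invariantly under $G$. Hence the Lemma holds at every point.

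Moreover, **$\mathcal S$ is a parallel subbundle of $\operatorname{End}(TP)$**. Indeed, parallel transport along a geodesic of a symmetric space is the differential of a product of two geodesic symmetries, and these lie in $G$.

## 3. The identity

Let $\Phi=(\phi,\psi):\Sigma\to P\times M$ be an isometric immersion. Scaling the whole product metric does not affect stability, so we may take $P$ normalized as in Section 2. With $\mathsf T$ denoting the real adjoint,
$$d\phi^{\mathsf T}d\phi+d\psi^{\mathsf T}d\psi=I.\tag{4}$$
In particular $d\phi$ does not increase lengths. So the operator $A=d\phi\,d\phi^{\mathsf T}$ on $\phi^*TP$ satisfies $0\le A\le I$.

For $v\in E$, let $V$ be the tangential part of $v$ along $P$. It satisfies $\langle\nabla_xV,y\rangle=\langle v,B(x,y)\rangle$. Consider the variation
$$\Phi^v_t=(\phi_t,\psi),\qquad \phi_t=\exp_\phi(tV).$$

**Proposition.** *As $v$ runs over an orthonormal basis of $E$,*
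$$\sum_v\frac{d^2}{dt^2}\Big|_{t=0}\operatorname{Vol}(\Phi_t^v)
=-4\int_\Sigma\Big(\delta\,\|A-\pi A\|^2+(\delta-2)\operatorname{Tr}(A-A^2)\Big).$$

*Proof.* At a point of $\Sigma$, choose orthonormal bases $e_i$ of $T\Sigma$ and $u_\alpha$ of $TP$, and put $x_i=d\phi(e_i)$. Then
$$A=\sum_i x_i\otimes x_i,\qquad I=\sum_\alpha u_\alpha\otimes u_\alpha .$$
The field $t\mapsto d\phi_t(e_i)$ is a Jacobi field in $P$, with initial value $x_i$ and initial derivative $\nabla_{x_i}V$. Hence, at $t=0$, the metric induced by $\Phi_t^v$ satisfies
$$g=I,\qquad g'_{ij}=2\langle v,B(x_i,x_j)\rangle,\qquad
g''_{ii}=2|\nabla_{x_i}V|^2-2\langle R(x_i,V)V,x_i\rangle,$$
where $R$ is the curvature tensor of $P$. Therefore
$$\begin{aligned}
(\sqrt{\det g})''&=\tfrac12\operatorname{Tr}g''-\tfrac12\operatorname{Tr}(g'^2)+\tfrac14(\operatorname{Tr}g')^2\\
&=\sum_i\Big(|\nabla_{x_i}V|^2-\langle R(x_i,V)V,x_i\rangle\Big)
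-2\sum_{i,j}\langle v,B(x_i,x_j)\rangle^2+\Big(\sum_i\langle v,B(x_i,x_i)\rangle\Big)^2 .
\end{aligned}$$

Sum over $v$, using $\sum_v\langle v,a\rangle\langle v,b\rangle=\langle a,b\rangle$. The last two terms give $-\sum_{i,j}q(x_i,x_j)$. The first gives
$$\sum_{i,\alpha}\Big(|B(x_i,u_\alpha)|^2-\langle R(x_i,u_\alpha)u_\alpha,x_i\rangle\Big)=\sum_{i,\alpha}q(x_i,u_\alpha),$$
by the Gauss equation $\langle R(x,y)y,x\rangle=\langle B(x,x),B(y,y)\rangle-|B(x,y)|^2$. By the Lemma, the total is
$$\sum_{i,\alpha}q(x_i,u_\alpha)-\sum_{i,j}q(x_i,x_j)=4\,\langle 2A-\delta\,\pi A,\ I-A\rangle .\tag{5}$$

Finally, write
$$2A-\delta\,\pi A=\delta(A-\pi A)-(\delta-2)A.$$
Since $A-\pi A$ is orthogonal to both $I$ and $\pi A$, we have $\langle A-\pi A,I-A\rangle=-\|A-\pi A\|^2$. Also $\langle A,I-A\rangle=\operatorname{Tr}(A-A^2)$. Substitute these into (5) and integrate. ∎

The left side of (5) is the Lawson–Simons trace [LS], in the form for products found in [CW]. The new step is its evaluation through (3).

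**Corollary.** *If $\Phi$ is stable and minimal, then $A\in\mathcal S$ everywhere. If moreover $\mathbb K$ is $\mathbb H$ or $\mathbb O$, then $A^2=A$ everywhere.*

*Proof.* The left side of the Proposition is nonnegative. Since $0\le A\le I$, we have $A-A^2\ge0$. So both terms under the integral are nonnegative, and both must vanish identically. ∎

## 4. Proof of (a)

Apply the Corollary to each factor. Both $A=d\phi\,d\phi^{\mathsf T}$ and $A'=d\psi\,d\psi^{\mathsf T}$ are complex linear.

By (4), $\ker d\phi=\ker(I-d\psi^{\mathsf T}d\psi)$. The map $d\psi$ carries this space isomorphically onto $\ker(I-A')$, with inverse $d\psi^{\mathsf T}$. Hence
$$\dim\Sigma=\operatorname{rank}d\phi+\dim\ker d\phi=\dim_{\mathbb R}\operatorname{im}A+\dim_{\mathbb R}\ker(I-A').$$
Both spaces on the right are complex, so $\dim\Sigma$ is even. ∎

## 5. Proof of (b)

By the Corollary, $A$ lies in $\mathcal S$ and is the orthogonal projection onto $W=\operatorname{im}d\phi$. Then $d\phi^{\mathsf T}d\phi$ is also an orthogonal projection. So (4) gives an orthogonal splitting
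$$T\Sigma=D_1\oplus D_2,\qquad D_1=\ker d\psi,\quad D_2=\ker d\phi,$$
and $d\phi$ maps $D_1$ isometrically onto $W$.

### Step 1: $\nabla d\phi=0$

We adapt the classical argument that quaternionic submanifolds are totally geodesic [G] so that it also covers $\mathbb O$.

The form $\beta=\nabla d\phi$ is the $P$-component of the second fundamental form of $\Phi$. It is symmetric. Its values are orthogonal to $W$, because $W\oplus0=d\Phi(D_1)$ is tangent to $\Sigma$. Thus $A\beta=0$, and differentiating $d\phi=A\,d\phi$ gives
$$\beta(X,Y)=(\nabla_XA)\,d\phi(Y).\tag{6}$$
Here $\nabla_XA\in\mathcal S$, since $\mathcal S$ is parallel.

Fix a point of $\Sigma$. After applying an element of $G$, we may assume that $\phi$ sends it to $o$ and that $W=\mathbb K^k\oplus0$ there:

- For $\mathbb H$, the image $W$ of the matrix $A$ is a quaternionic subspace, so use $Sp(m)$.
- For $\mathbb O$ and $W\ne0$, move a unit vector of $W$ to $(1,0)$. The Hermitian projection $A$ then has first column $(1,0)$, so it is $\operatorname{diag}(1,0)$ or $I$.

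By (6) and symmetry, $\beta$ vanishes if either argument lies in $D_2$. So we may regard it as a symmetric real bilinear map $W\times W\to\mathbb K^m$.

Let $\varepsilon_1,\dots,\varepsilon_k$ be the standard coordinate vectors of $W$. By (6), $\beta(x,\cdot)$ is left multiplication by a matrix over $\mathbb K$. Hence
$$\beta(x,\varepsilon_sb)=\beta(x,\varepsilon_s)\,b\qquad(b\in\mathbb K).$$
This needs no associativity, because $\varepsilon_s$ has real entries. Put $z=\beta(\varepsilon_r,\varepsilon_s)$. By symmetry, we can pull scalars out of the two arguments in either order:
$$(za)b=\beta(\varepsilon_ra,\varepsilon_sb)=(zb)a\qquad(a,b\in\mathbb K).\tag{7}$$

Take anticommuting imaginary units $\mathbf i,\mathbf j\in\mathbb K$. Polarizing the alternative law $(za)a=z(a^2)$ gives
$$(z\mathbf i)\mathbf j+(z\mathbf j)\mathbf i=z(\mathbf{ij}+\mathbf{ji})=0 .$$
By (7), the two terms on the left are equal. So $(z\mathbf i)\mathbf j=0$, and $z=0$. This holds for all $r,s$, so (7) gives $\beta=0$.

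### Step 2: the global splitting

Since $d\phi$ is parallel, so are $D_1$ and $D_2$, and $\phi$ maps geodesics to geodesics. Every point of $\Sigma$ is joined by a geodesic to the point fixed above. Hence $\phi(\Sigma)\subset\exp_o(\mathbb K^k\oplus0)=\mathbb KP^k$.

De Rham's theorem [KN, Chapter IV, §6] says that a complete simply connected Riemannian manifold with two complementary orthogonal parallel distributions is the Riemannian product of their leaves through a point. So the universal cover of $\Sigma$ is $N_1\times N_2$, with $N_i$ complete and tangent to $D_i$. On this cover, $\phi$ depends only on the first variable and $\psi$ only on the second.

The map $\phi:N_1\to\mathbb KP^k$ is a local isometry from a complete manifold, hence a covering. It is an isometry because $\mathbb KP^k$ is simply connected. Thus the lift of $\Phi$ is
$$\mathbb KP^k\times N_2\to P\times M,\qquad (p,y)\mapsto(p,\psi(y)).$$

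A deck transformation preserves $D_1$ and $D_2$, so it is a product map $\gamma_1\times\gamma_2$. It also preserves the lift of $\Phi$, so $\gamma_1$ is the identity. The deck group $\Gamma$ therefore acts on $N_2$ alone, freely and properly discontinuously. It follows that
$$\Sigma=\mathbb KP^k\times\Sigma_2,\qquad\Phi=\iota\times\psi_2,$$
where $\Sigma_2=N_2/\Gamma$ is closed because $\Sigma$ is.

Finally, the volume of a product immersion is the product of the volumes of its factors. Varying one factor at a time shows that $\iota$ and $\psi_2$ are minimal and stable. ∎

## 6. Two remarks

**1.** Taking $M$ to be a point, the argument reproves that a closed stable minimal submanifold of $\mathbb CP^m$ is complex [LS], and that one of $\mathbb HP^m$ or $\mathbb OP^2$ is a projective subspace [O].

**2.** Formula (3) also explains the octonionic inequality [CR, Proposition 3.10], which we did not need. It states that, for nonzero $x_1,\dots,x_n\in\mathbb O^2$,
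$$\sum_{i,j}|x_j|^2\,|\operatorname{Proj}_{L(x_j)}x_i|^2\le8\sum_{i,j}\langle x_i,x_j\rangle^2,$$
where $L(x)$ is the octonionic line through $x$. The matrix $xx^*$ acts as $|x|^2\operatorname{Proj}_{L(x)}$. So, with $A=\sum x_i\otimes x_i$, the two sides are $8\|\pi A\|^2$ and $8\|A\|^2$. The inequality says that an orthogonal projection does not increase length.

## References

[B] A. L. Besse, *Manifolds all of whose Geodesics are Closed*, Springer, 1978.

[CR] S. Chen and A. Ramirez-Luna, *Stable submanifolds in the product of projective spaces II*, Calc. Var. Partial Differential Equations, article 145; arXiv:2204.07685. Numbering refers to the arXiv version.

[CW] H. Chen and X. Wang, *On stable compact minimal submanifolds of Riemannian product manifolds*, J. Math. Anal. Appl. (2013); arXiv:1209.6400.

[G] A. Gray, *A note on manifolds whose holonomy group is a subgroup of $Sp(n)\cdot Sp(1)$*, Michigan Math. J. 16 (1969), 125–128.

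[H] F. R. Harvey, *Spinors and Calibrations*, Academic Press, 1990.

[KN] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963.

[LL] S.-C. Lau and N. C. Leung, *Conformal geometry and special holonomy*, arXiv:1009.5040.

[LS] H. B. Lawson and J. Simons, *On stable currents and their application to global problems in real and complex geometry*, Ann. of Math. 98 (1973), 427–450.

[O] Y. Ohnita, *Stable minimal submanifolds in compact rank one symmetric spaces*, Tohoku Math. J. 38 (1986), 199–217.

[R] A. Ramirez-Luna, *Stable submanifolds in the product of projective spaces*, arXiv:2202.00083.

[S] J. Simons, *Minimal varieties in Riemannian manifolds*, Ann. of Math. 88 (1968), 62–105.

[T] S.-S. Tai, *Minimum imbeddings of compact symmetric spaces of rank one*, J. Differential Geom. 2 (1968), 55–66.

[TU] F. Torralbo and F. Urbano, *On stable compact minimal submanifolds*, Proc. Amer. Math. Soc. 142 (2014), 651–658.

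[XN] S. Xu and Y. Ni, *Submanifolds of product Riemannian manifold*, Acta Math. Sci. 20 (2000), 213–218.
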